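\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}[Theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LX}{\mathrm{L}X}

\title{A Lichnerowicz Theorem for the Dirac--Ramond Operator}
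\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Dirac--Ramond operator of a closed $\delta$-pinched spin manifold of dimension $d$ has no zero modes of energy at most $\delta^2d/(100\log d)$. The dependence on $d$ is optimal up to the logarithm, and it suffices to pinch the scalar curvature against the sectional curvature. Consequently, almost linearly many coefficients of the Witten genus and of the elliptic genus vanish, without any symmetry assumption. For string manifolds, we obtain a curvature inequality that forces the entire Witten genus to vanish. In high dimensions, it holds for every pinching constant above $1/19$, provided that the Ricci curvature is nearly extremal.

\medskip\noindent
\emph{Key words:} loop spaces; Witten genus; string geometry; Lichnerowicz formula; pinching

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 53C27; 58J26; 53C21; 15A66
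\end{abstract}

\section{Introduction}

The Lichnerowicz formula is the basic link between spin geometry and curvature: a closed spin manifold $X$ of positive scalar curvature has no harmonic spinors, so that $\hat A(X)=0$. The aim of this paper is a corresponding result for the loop space $\LX$.

Ludewig \cite{Ludewig} constructed the Clifford von Neumann algebra bundle of $\LX$ and showed that it is trivial when $X$ is string, in which case $\LX$ carries a spinor bundle. One of the main reasons for wanting such a bundle is the hope for a Lichnerowicz argument on $\LX$. Witten \cite{Witten} computed, formally, the index of the Dirac operator of $\LX$, and H\"ohn and Stolz \cite{Stolz} conjectured that this index vanishes for string manifolds of positive Ricci curvature.

We work with the operator to which Witten's computation leads. Along the constant loops, the complexified tangent bundle of $\LX$ contains the subbundle $\mathcal{L}=\bigoplus_{m\geq1}T_\C X\otimes \mathrm{e}^{\mathrm{i}mt}$ of positive Fourier modes, which is the sub-Lagrangian underlying the construction in \cite{Ludewig}. Its symmetric algebra $\Sym(\mathcal{L})=\bigoplus_{w\geq0}\Theta_w$ is graded by the \emph{energy} $w$, the weight for the rotation of loops. The \emph{Dirac--Ramond operator} is the Dirac operator of $X$ twisted by $\Sym(\mathcal{L})$; see Taubes \cite{Taubes} for its interpretation on the normal bundle of $X\subset\LX$. We write $D_w$ for its component of energy $w$, and call the nonzero elements of $\ker D_w$ \emph{zero modes}. With $d=\dim X$, the \emph{Witten genus} is
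\[
\varphi_W(X)=\prod_{m\geq1}(1-q^m)^d\cdot\sum_{w\geq0}q^w\ind(D_w).
\]

At each point of $X$, let $K$ be the largest absolute value of a sectional curvature, and write $\ric(v)=\Ric(v,v)/(d-1)$ for unit vectors $v$. Our main result is the following.

\begin{Maintheorem}\label{ThmMain}
Let $X$ be a closed Riemannian spin manifold of even dimension $d$.
\begin{enumerate}
\item[$(i)$] Let $\delta>0$, and suppose that $\scal\geq\delta\, d(d-1)K>0$ everywhere, as is the case if $\delta\leq\sec\leq1$. Then the Dirac--Ramond operator has no zero modes of energy
\[
w\leq\frac{\delta^2d}{100\log d}.
\]
In particular, the coefficient of $q^w$ in $\varphi_W(X)$ vanishes for all such $w$.
\item[$(ii)$] Suppose that $X$ is string and that $\alpha\leq\sec\leq\beta$. Set $K_0=\max(|\alpha|,|\beta|)$ and, at each point, $\eta=\max_{|v|=1}(\ric(v)-\alpha)(\beta-\ric(v))$. If everywhere
\begin{equation}\label{EqMainCondition}
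\frac{\scal}{d(d-1)}>\frac{\beta-\alpha}{18}+\Big(\sqrt{\eta}+\frac{2K_0}{\sqrt d}\Big)\sqrt{\log d},
\end{equation}
then $\varphi_W(X)=0$.
\end{enumerate}
\end{Maintheorem}

Part (i) is optimal in $d$ up to the logarithm, since the $\frac14$-pinched manifold $\HP^{d/4}$ has a zero mode of energy at most $d/4$ (see Proposition~\ref{PropSharp}). Part (ii) gives the H\"ohn--Stolz conjecture in each of the following cases, for $c>0$ small and $d$ large (depending on $\delta$ in the first case):
\begin{alignat}{2}
\tfrac1{19}<\delta&\leq\sec\leq1\qquad&&\text{and}\qquad\ric\leq\delta+c/\log d,\label{EqCaseA}\\
-16&\leq\sec\leq1\qquad&&\text{and}\qquad\ric\geq1-c/\log d.\label{EqCaseB}
\end{alignat}
For comparison, the complex and quaternionic projective spaces satisfy $\ric=\frac14+O(1/d)$. Both parts follow from a more precise inequality, Theorem~\ref{ThmRefined}, and part (i) has a counterpart for the elliptic genus, Theorem~\ref{ThmElliptic}.

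The difficulty lies in the curvature term of the twisted Lichnerowicz formula. It is a sum of about $d^2/2$ operators of norm $O(wK)$, while $\scal/4<d^2K/4$, so estimating term by term fails already for $w=1$. We instead test an eigenvector against the product of a Fock vacuum and a power $v^{\otimes a}$, chosen to have maximal overlap with it. The second order condition at the maximum controls precisely those matrix elements that can make the eigenvalue larger than an expectation value in a product state. This use of maximal overlap is taken from work of Jeronimo, Wu and Xu \cite{JWX} on quantum de Finetti theorems.

The closest earlier work is that of Bettiol and Goodman \cite{BG}. They prove vanishing theorems for twists by tensors of degree $w$, and deduce the vanishing of the Witten genus from modularity, as we do. Their hypothesis $C_w(R)>0$ is an inequality for the eigenvalues of the curvature operator. These eigenvalues can be of order $dK$, and already on $\HP^{d/4}$ the hypothesis fails once $w$ exceeds a constant times $\sqrt d$. Under positive sectional curvature, Dessai \cite{Dessai} proved the vanishing of initial coefficients of the elliptic genus in the presence of symmetry.

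Our results fall short of the H\"ohn--Stolz conjecture, even for all pinched manifolds. Modularity requires all energies up to $d/24$, and part (i) misses this by a factor of order $\delta^{-2}\log d$; this is the reason for the condition on the Ricci curvature in part (ii). Both parts go beyond the theorem of Lichnerowicz only in high dimensions, and we know of no string manifold with a nonzero Pontrjagin number that satisfies \eqref{EqMainCondition}. We do not know whether the logarithm is necessary.

\section{Curvature forms and Fock vacua}

In this section, we introduce the norms in which our estimates are formulated, and compare them with the sectional curvature. Throughout, $V$ is a Euclidean vector space of even dimension $d$ with orthonormal basis $e_1,\dots,e_d$. We write $(\cdot,\cdot)$ for the bilinear extension of the metric to $V_\C$, and $\langle u,v\rangle=(\overline u,v)$. All Hermitian products are antilinear in the first entry.

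\subsection{Three norms on curvature forms}

Let $S$ be the irreducible complex module for the Clifford relation $xy+yx=-2(x,y)$, with a Hermitian product for which real vectors are skew-adjoint. A bivector $\omega=\sum_{i<j}\omega_{ij}\,e_i\wedge e_j\in\Lambda^2V_\C$ will also be viewed as a skew-symmetric matrix. We set
\[
|\omega|^2=\sum_{i<j}|\omega_{ij}|^2,\qquad c(\omega)=\sum_{i<j}\omega_{ij}\,e_ie_j.
\]
The Clifford relation gives $[c(\omega),x]=-2\omega x$ for $x\in V_\C$, and hence
\begin{equation}\label{EqCommutator}
[c(\omega),c(\omega')]=-2c([\omega,\omega']).
\end{equation}
A real bivector has the form $\sum_j\lambda_j f_{2j-1}\wedge f_{2j}$ in some orthonormal basis, and then $\|c(\omega)\|=\sum_j|\lambda_j|$.

By a \emph{curvature form}, we mean an element $F=\sum_{i<j}e_i\wedge e_j\otimes F_{ij}$ of $\Lambda^2V\otimes\so(V)$; no Bianchi identity is required. For $u,v\in V_\C$, put
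\[
F^{u,v}=\sum_{i<j}\langle u,F_{ij}v\rangle\,e_i\wedge e_j.
\]
If $\rho$ is a representation of $\so(V)$ by skew-adjoint operators on a Hermitian space $E$, the associated \emph{curvature term} is the self-adjoint operator
\[
\cR_E(F)=\sum_{i<j}e_ie_j\otimes\rho(F_{ij})
\]
on $S\otimes E$. By the Leibniz rule,
\begin{equation}\label{EqTensor}
\|\cR_{E\otimes E'}(F)\|\leq\|\cR_E(F)\|+\|\cR_{E'}(F)\|.
\end{equation}

\begin{Definition}[curvature norms]\label{DefNorms}
Taking maxima over real unit vectors $u$ and $v$, we define
\[
\|F\|=\max_{u,v}\|F^{u,v}\|_{\mathrm{op}},\qquad
\theta(F)=\max_{u,v}\|c(F^{u,v})\|,\qquad
\sigma(F)=\max_v\sigma_v(F),
\]
where $\sigma_v(F)^2=\sum_{i<j}|F_{ij}v|^2$.
\end{Definition}

Thus $\|F\|$ is the norm of $F$ as a $4$-linear form, and
\begin{equation}\label{EqNormComparison}
\theta(F)\leq\frac d2\|F\|,\qquad\sigma(F)\leq\frac d{\sqrt2}\|F\|.
\end{equation}
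We will also need complex unit vectors $v=x+\mathrm{i}y$. For these, $F^{v,v}=2\mathrm{i}F^{x,y}$ and $|F_{ij}v|^2=|F_{ij}x|^2+|F_{ij}y|^2$. Therefore, for every orthonormal system $(u_k)$ in $V_\C$,
\begin{equation}\label{EqComplexVectors}
\|c(F^{v,v})\|\leq\theta(F),\qquad\sum_k|F^{u_k,v}|^2\leq\sigma(F)^2.
\end{equation}

\begin{Example}\label{ExSphere}
An algebraic curvature tensor $R$ is a curvature form, with $R_{ij}=R(e_i,e_j)$. For the curvature tensor of $S^k\times\R^{d-k}$, $k\geq2$, we have $\theta=1$ and $\sigma=\sqrt{k-1}$. We denote the curvature tensor of the unit sphere $S^d$ by $I$.
\end{Example}

\subsection{Bounds from the sectional curvature}

The first inequality below is a form of Berger's curvature estimate (see \cite{Karcher}); we include the proof for completeness.

\begin{Lemma}\label{LemmaSectional}
Let $R$ be an algebraic curvature tensor on $V$ with $\alpha\leq\sec\leq\beta$, and let $K$, $K_0$ and $\eta$ be defined as in the introduction. Then
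\[
\|R\|\leq\frac43K,\qquad
\theta(R)\leq\frac d3(\beta-\alpha)+K_0,\qquad
\sigma(R)\leq(d+1)\sqrt{\frac\eta3}+K_0\sqrt d.
\]
\end{Lemma}

\begin{proof}
Write $R(x,y,u,v)=(R(x,y)u,v)$. The biquadratic form $R(x,y,y,x)$ is bounded in absolute value by $K|x|^2|y|^2$. Polarizing a quadratic form on a Euclidean space does not increase its norm. Polarizing first in $x$ and then in $y$, we find that
\[
k(x,v;y,u)=\tfrac12\big(R(x,y,u,v)+R(x,u,y,v)\big)
\]
is bounded by $K$ on unit vectors. By the Bianchi identity, $k(x,v;y,u)-k(x,u;y,v)=\frac32R(x,y,u,v)$. This proves the first inequality.

The sectional curvatures of $R-\frac{\alpha+\beta}2I$ have absolute value at most $\frac{\beta-\alpha}2$. Hence the second inequality follows from the first, together with \eqref{EqNormComparison} and $\theta(I)=1$.

For the third, fix a unit vector $v$, and set $\kappa=\ric(v)$ and $R'=R-\kappa I$. For a unit vector $x$, the Jacobi operator $J_x=R'(\cdot,x)x$ annihilates $x$, and its eigenvalues on $x^\perp$ lie in $[\alpha-\kappa,\beta-\kappa]$. If $P_x$ is the projection onto $x^\perp$, this implies
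\[
J_x^2\leq(\alpha+\beta-2\kappa)J_x+(\kappa-\alpha)(\beta-\kappa)P_x.
\]
We evaluate on $v$ and take the mean $\mathbb{E}$ over $x$ in the unit sphere. By the choice of $\kappa$, we have $\mathbb{E}(J_xv,v)=0$, so that
\begin{equation}\label{EqJacobiUpper}
\mathbb{E}|J_xv|^2\leq\eta\,\frac{d-1}d.
\end{equation}
Now let $t_{ijk}=R'(v,e_i,e_j,e_k)$. Then $\sum t_{ijk}^2=2\sigma_v(R')^2$. The Bianchi identity reads $t_{ijk}-t_{jik}=-t_{kij}$; squaring and summing gives $\sum t_{ijk}t_{jik}=\sigma_v(R')^2$. By the formula for the fourth moments of the sphere,
\[
d(d+2)\,\mathbb{E}|J_xv|^2=\sum_k\Big(\sum_it_{iik}\Big)^2+\sum_{i,j,k}\big(t_{ijk}^2+t_{ijk}t_{jik}\big)\geq3\sigma_v(R')^2.
\]
Together with \eqref{EqJacobiUpper}, this yields $3\sigma_v(R')^2\leq(d-1)(d+2)\eta\leq(d+1)^2\eta$. Finally, $\sigma_v(R)\leq\sigma_v(R')+|\kappa|\sqrt{d-1}$ and $|\kappa|\leq K_0$.
\end{proof}

\subsection{Fock vacua}

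A \emph{Lagrangian} is a maximal isotropic subspace $L\subset V_\C$; equivalently, $V_\C$ is the orthogonal sum of $L$ and $\overline L$. A \emph{vacuum} is a unit vector $\Omega\in S$ that is annihilated by $\overline L$ for some Lagrangian $L$. It determines a unitary isomorphism $S\cong\Lambda L$ with $\Omega=1$, under which $z\in L$ acts by $\sqrt2$ times exterior multiplication, and $\overline z$ acts by $-\sqrt2$ times contraction. The vacua form a compact set, which spans $S$.

\begin{Lemma}\label{LemmaVacua}
Let $\Omega$ be a vacuum with Lagrangian $L$, and let $\omega\in\Lambda^2V_\C$.
\begin{enumerate}
\item[$(i)$] The vector $\exp(c(\omega))\Omega$ is a multiple of a vacuum. In particular, so is $\exp(\xi)=1+\xi+\frac12\xi\wedge\xi+\cdots$, for every $\xi\in\Lambda^2L$.
\item[$(ii)$] If $\pi\colon\Lambda^2V_\C\to\Lambda^2L$ is the orthogonal projection, then
\[
c(\omega)\Omega=\langle\Omega,c(\omega)\Omega\rangle\,\Omega+2\pi(\omega).
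\]
If $\omega$ is real, then $|\pi(\omega)|^2\leq\frac12|\omega|^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Conjugation by $\exp(c(\omega))$ acts on $V_\C$ as the complex orthogonal transformation $\exp(-2\omega)$, which takes maximal isotropic subspaces to maximal isotropic subspaces. For the second claim, take $\omega=\xi/2$.

(ii) For $z,z'\in L$, we have $c(z\wedge z')\Omega=2z\wedge z'$, $c(z\wedge\overline{z}')\Omega\in\C\Omega$ and $c(\overline z\wedge\overline{z}')\Omega=0$. If $\omega$ is real, its components in $\Lambda^2L$ and $\Lambda^2\overline L$ are conjugate, and so have equal norm.
\end{proof}

\section{The curvature term on Fock spaces}

In this section, we estimate $\cR_E(F)$ when $E$ is a symmetric or an exterior power of $V_\C$. In both cases, the bound has a term of order $d\|F\|$ that is linear in the number of particles, and a term of order $d^{3/2}\|F\|$ that grows only with the square root of this number.

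\subsection{Symmetric powers}

\begin{Proposition}\label{PropSym}
For every curvature form $F$ and every $a\geq1$,
\[
\|\cR_{\Sym^aV_\C}(F)\|\leq a\,\theta(F)+2\sqrt{ad}\;\sigma(F).
\]
\end{Proposition}

\begin{proof}
We view $\Sym^aV_\C$ as the span of the vectors $v^{\otimes a}$ in $V_\C^{\otimes a}$, and abbreviate the curvature term by $\cR$. Let $\psi$ be an eigenvector of $\cR$ with eigenvalue $\mu$. Choose a vacuum $\Omega$ and a unit vector $v\in V_\C$ that maximize $|\langle\psi,\Omega\otimes v^{\otimes a}\rangle|$. The maximum is nonzero, as such vectors span. After rescaling $\psi$, we have
\begin{equation}\label{EqMaximal}
\langle\psi,\Omega\otimes v^{\otimes a}\rangle=1,\qquad
|\langle\psi,\Phi\otimes y^{\otimes a}\rangle|\leq|\Phi|\,|y|^a
\end{equation}
for all $y\in V_\C$ and all multiples $\Phi$ of vacua. Let $L$ be the Lagrangian of $\Omega$. For $u\in v^\perp\subset V_\C$ and $\xi\in\Lambda^2L$, define
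\[
\iota(u)=\frac1{\sqrt a}\,\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}(v+tu)^{\otimes a},\qquad
B(\xi,u)=\langle\psi,\xi\otimes\iota(u)\rangle.
\]
We claim that
\begin{equation}\label{EqOptimality}
\langle\psi,\xi\otimes v^{\otimes a}\rangle=0,\qquad
\langle\psi,\Omega\otimes\iota(u)\rangle=0,\qquad
|B(\xi,u)|\leq|\xi|\,|u|.
\end{equation}
To see this, consider the polynomial
\[
f(t)=\big\langle\psi,\exp(t\xi)\otimes(v+tu/\sqrt a)^{\otimes a}\big\rangle=1+f_1t+f_2t^2+\cdots
\]
in the complex variable $t$. By Lemma~\ref{LemmaVacua}\,(i) and \eqref{EqMaximal},
\[
\operatorname{Re}f(t)\leq|\exp(t\xi)|\,\big(1+|t|^2|u|^2/a\big)^{a/2}
=1+\tfrac12\big(|\xi|^2+|u|^2\big)|t|^2+O(|t|^4).
\]
Since the phase of $t$ is arbitrary, it follows that $f_1=0$ and $|f_2|\leq\frac12(|\xi|^2+|u|^2)$. The vanishing of $f_1$ for $u=0$ and for $\xi=0$ gives the first two claims. Next, $f_2=q_1(\xi)+B(\xi,u)+q_2(u)$ for quadratic forms $q_1$ and $q_2$. Replacing $u$ by $-u$ and subtracting, we obtain $|B(\xi,u)|\leq\frac12(|\xi|^2+|u|^2)$. The third claim follows by bilinearity.

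We now compute $\cR(\Omega\otimes v^{\otimes a})$. Let $u_1,\dots,u_{d-1}$ be an orthonormal basis of $v^\perp$. For $A\in\so(V)$,
\[
\rho(A)v^{\otimes a}=a\langle v,Av\rangle\,v^{\otimes a}+\sqrt a\sum_k\langle u_k,Av\rangle\,\iota(u_k),
\]
and therefore
\[
\cR(\Omega\otimes v^{\otimes a})=a\,c(F^{v,v})\Omega\otimes v^{\otimes a}+\sqrt a\sum_kc(F^{u_k,v})\Omega\otimes\iota(u_k).
\]
We pair this with $\psi$. Using that $\cR$ is self-adjoint, Lemma~\ref{LemmaVacua}\,(ii) and the first two claims of \eqref{EqOptimality}, we find
\[
\mu=a\,\langle\Omega,c(F^{v,v})\Omega\rangle+2\sqrt a\sum_kB\big(\pi(F^{u_k,v}),u_k\big).
\]
By the third claim, \eqref{EqComplexVectors} and the Cauchy--Schwarz inequality,
\[
|\mu|\leq a\,\theta(F)+2\sqrt a\sum_k|F^{u_k,v}|\leq a\,\theta(F)+2\sqrt{ad}\;\sigma(F).\qedhere
\]
\end{proof}

\begin{Remark}
The second term cannot be improved by more than a constant factor. For $F=I$ and $a=1$, the vectors $\sum_ke_k\phi\otimes e_k$, $\phi\in S$, have eigenvalue $-(d-1)$, whereas $\theta(I)=1$ and $\sigma(I)=\sqrt{d-1}$.
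\end{Remark}

\subsection{Exterior powers}

This subsection is needed only in Section~\ref{SectionTwisted}. We write $F^{kl}=F^{e_k,e_l}$ and $c_{kl}=c(F^{kl})$; these operators are skew-adjoint.

\begin{Lemma}\label{LemmaQuartic}
The operator $Z=\sum_{k,l}c_{kl}^*c_{kl}$ on $S$ satisfies $Z\leq\frac94d^3\|F\|^2$.
\end{Lemma}

\begin{proof}
Let $Z\psi=\mu\psi$ with $\psi\neq0$. As before, we may choose a vacuum $\Omega$ and rescale $\psi$ so that $\langle\psi,\Omega\rangle=1$ and $|\langle\psi,\Phi\rangle|\leq|\Phi|$ for all multiples $\Phi$ of vacua. For a real bivector $\omega$, consider the self-adjoint operator $A=\mathrm{i}c(\omega)$. By Lemma~\ref{LemmaVacua}\,(i),
\[
\operatorname{Re}\langle\psi,\mathrm{e}^{sA}\Omega\rangle\leq\langle\Omega,\mathrm{e}^{2sA}\Omega\rangle^{1/2},\qquad s\in\R,
\]
with equality at $s=0$. Comparing second derivatives and applying Lemma~\ref{LemmaVacua}\,(ii), we get
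\[
\operatorname{Re}\langle\psi,A^2\Omega\rangle\leq2|A\Omega|^2-\langle\Omega,A\Omega\rangle^2\leq\langle\Omega,A\Omega\rangle^2+4|\omega|^2.
\]
We sum this over $\omega=F^{kl}$. The real matrix with entries $\langle\Omega,\mathrm{i}c_{kl}\Omega\rangle$ has operator norm at most $\theta(F)$, and $\sum_{k,l}|F^{kl}|^2\leq d\,\sigma(F)^2$. Hence $\mu\leq d\,\theta(F)^2+4d\,\sigma(F)^2$, and the lemma follows from \eqref{EqNormComparison}.
\end{proof}

In the next proof, we bound $T^*T$ by the anticommutator $T^*T+TT^*$. This is a known device for fermionic systems; see, e.g., Christiansen \cite{Christiansen}.

\begin{Proposition}\label{PropExt}
Let $E=\Lambda^aV_\C$ or $E=\Sym^aV_\C$. Then for every curvature form $F$,
\[
\|\cR_E(F)\|\leq\Big(4ad+\frac32\sqrt a\,d^{3/2}\Big)\|F\|.
\]
\end{Proposition}

\begin{proof}
For symmetric powers, this follows from Proposition~\ref{PropSym} and \eqref{EqNormComparison}. So let $E=\Lambda^aV_\C$, and let $M$ be the maximum of $\|\cR_E(F)\|$ over all curvature forms with $\|F\|\leq1$. Fix such an $F$.

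Denote by $b_k$ the contraction with $e_k$ on $\Lambda V_\C$, and set $T_k=\sum_lc_{kl}\otimes b_l$, so that $\cR_E(F)=\sum_kb_k^*T_k$. As $\sum_kb_k^*b_k=a$ on $E$, every unit vector $\psi\in S\otimes E$ satisfies
\[
\langle\psi,\cR_E(F)\psi\rangle^2\leq a\sum_k|T_k\psi|^2\leq a\sum_k\big\langle\psi,(T_k^*T_k+T_kT_k^*)\psi\big\rangle.
\]
By the anticommutation relations for the $b_l$ and by \eqref{EqCommutator}, we have on $S\otimes E$
\[
\sum_k(T_k^*T_k+T_kT_k^*)=Z\otimes1-\sum_{k,l,l'}[c_{kl},c_{kl'}]\otimes b_l^*b_{l'}=Z\otimes1+\cR_E(Q).
\]
Here $Q$ is given by $Q^{u,v}=2\sum_k[F^{e_k,u},F^{e_k,v}]$ for $u,v\in V$. This is skew in $u$ and $v$, so $Q$ is again a curvature form, and $\|Q\|\leq4d$. Hence $\|\cR_E(Q)\|\leq4dM$. With Lemma~\ref{LemmaQuartic}, we conclude that $M^2\leq a\big(\frac94d^3+4dM\big)$, which implies $M\leq4ad+\frac32\sqrt a\,d^{3/2}$.
\end{proof}

\section{The Dirac--Ramond operator}

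In this section, $X$ is a closed Riemannian spin manifold of even dimension $d$ with curvature tensor $R$. We apply the previous estimates to $V=T_xX$, and regard $\theta=\theta(R)$ and $\sigma=\sigma(R)$ as functions on $X$.

\subsection{The Lichnerowicz inequality}

For a tensor bundle $E$ with the Levi-Civita connection, the twisted Dirac operator satisfies
\begin{equation}\label{EqLichnerowicz}
D_E^2=\nabla^*\nabla+\tfrac14\scal+\cR_E(R),
\end{equation}
see \cite[Theorem~II.8.17]{LM}. Hence $\ker D_E=0$ if $\|\cR_E(R)\|<\frac14\scal$ everywhere. The bundles of interest are
\[
\Theta_w=\bigoplus_{a_1+2a_2+3a_3+\cdots=w}\ \bigotimes_{m\geq1}\Sym^{a_m}T_\C X.
\]
The logarithm in our results comes from the following lemma.

\begin{Lemma}\label{LemmaModes}
Let $d\geq8$, and let $a_m\geq0$ be integers with $\sum_{m\geq1}ma_m=N\leq d/2$. Then $\sum_m\sqrt{a_m}\leq\sqrt{N\log d}$.
\end{Lemma}

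\begin{proof}
Suppose that exactly $r\geq1$ of the $a_m$ are nonzero. Then $r^2\leq2N\leq d$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_m\sqrt{a_m}\Big)^2\leq N\sum_{a_m\neq0}\frac1m\leq N(1+\log r)\leq N\big(1+\tfrac12\log d\big)\leq N\log d.\qedhere
\]
\end{proof}

\begin{Theorem}\label{ThmRefined}
Let $d\geq8$ and $w\leq d/2$. Then
\begin{equation}\label{EqRefined}
D_w^2\geq\nabla^*\nabla+\tfrac14\scal-w\,\theta-2\sigma\sqrt{wd\log d}.
\end{equation}
If $X$ is string, or more generally if $p_1(X)$ vanishes rationally, and if everywhere
\begin{equation}\label{EqCone}
\frac{\scal}d>\frac\theta6+\sigma\sqrt{\tfrac83\log d},
\end{equation}
then $\varphi_W(X)=0$.
\end{Theorem}

\begin{proof}
On each summand of $\Theta_w$, Proposition~\ref{PropSym} and \eqref{EqTensor} bound the curvature term by $\theta\sum_ma_m+2\sigma\sqrt d\sum_m\sqrt{a_m}$. As $\sum_ma_m\leq w$, inequality \eqref{EqRefined} follows from Lemma~\ref{LemmaModes} and \eqref{EqLichnerowicz}.

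Condition \eqref{EqCone} says that the potential in \eqref{EqRefined} is positive for $w=d/24$. Hence $\ind(D_w)=0$ for all $w\leq d/24$, so $\varphi_W(X)$ vanishes at $q=0$ to order greater than $d/24$. If $4\nmid d$, then $\varphi_W(X)=0$ by the index theorem. Otherwise, the assumption on $p_1(X)$ implies that $\varphi_W(X)$ is a holomorphic modular form of weight $d/2$ for $\mathrm{SL}_2(\mathbb{Z})$ \cite{Zagier}. By the valence formula, a nonzero form of this weight vanishes at $q=0$ to order at most $d/24$.
\end{proof}

\begin{Remark}
Since $\theta$ and $\sigma$ are norms, \eqref{EqCone} defines an open, convex, $\mathrm{O}(d)$-invariant cone of curvature tensors. By Hoelzel's theorem \cite{Hoelzel}, such a condition is stable under surgeries of codimension $k+1\geq3$ if it holds for $S^k\times\R^{d-k}$. By Example~\ref{ExSphere}, this is the case for $k\geq2d^{2/3}(\log d)^{1/3}$. The condition for the vanishing of the Witten genus in \cite{BG} is shown there to be stable in codimensions above roughly $0.59\,d$.
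\end{Remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem~\ref{ThmMain}]
(i) The hypothesis implies $\delta\leq1$. The case $w=0$ is the theorem of Lichnerowicz. If $1\leq w\leq\delta^2d/(100\log d)$, then $d>600$. By Lemma~\ref{LemmaSectional} and \eqref{EqNormComparison}, we have $\theta\leq\frac23dK$ and $\sigma\leq\frac{2\sqrt2}3dK$. Therefore
\[
w\,\theta+2\sigma\sqrt{wd\log d}\leq\Big(\frac1{150\log d}+\frac{4\sqrt2}{30}\Big)\delta d^2K<\frac15\,\delta d^2K<\frac14\scal,
\]
and $\ker D_w=0$ by \eqref{EqRefined}.

(ii) Condition \eqref{EqMainCondition} implies $\scal>0$. If $d<24$, the modularity argument above requires only $\ind(D_0)=0$, and we are done. For $d\geq24$, we verify \eqref{EqCone}. Write $\ell=\sqrt{\log d}>1$. By Lemma~\ref{LemmaSectional}, the right-hand side of \eqref{EqCone} is at most
\[
\frac{d(\beta-\alpha)}{18}+\frac{K_0}6+\frac{\sqrt8}3(d+1)\sqrt\eta\,\ell+\sqrt{\frac{8d}3}\,K_0\ell.
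\]
We have $\beta-\alpha\leq2K_0$, $\sqrt\eta\leq K_0$ and, as $d\geq24$, also $\frac{\sqrt8}3(d+1)\leq(d-1)+\frac35$. Since $\frac19+\frac16+\frac35<1$, the expression above is at most
\[
(d-1)\Big(\frac{\beta-\alpha}{18}+\sqrt\eta\,\ell\Big)+\Big(1+\sqrt{\frac{8d}3}\Big)K_0\ell.
\]
Finally, $1+\sqrt{8d/3}\leq2(d-1)/\sqrt d$ for $d\geq24$. So this quantity is at most $d-1$ times the right-hand side of \eqref{EqMainCondition}, and hence smaller than $\scal/d$.
\end{proof}

\begin{Remark}
In the case \eqref{EqCaseA}, we have $\eta\leq c/\log d$, and the left-hand side of \eqref{EqMainCondition} is at least $\delta$. Thus \eqref{EqMainCondition} holds as soon as
\[
\sqrt c+2\sqrt{\frac{\log d}d}<\frac{19\delta-1}{18}.
\]
In the case \eqref{EqCaseB}, we have $\eta\leq17c/\log d$, and it suffices that
\[
\frac c{\log d}+\sqrt{17c}+32\sqrt{\frac{\log d}d}<\frac1{18}.
\]
\end{Remark}

The next result shows that the energy bound in Main Theorem~\ref{ThmMain}\,(i) cannot grow faster than linearly in $d$, even for $\delta=\frac14$.

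\begin{Proposition}\label{PropSharp}
For $n\geq2$, the Dirac--Ramond operator of $\HP^n$ has a zero mode of energy at most $n=d/4$.
\end{Proposition}

\begin{proof}
Let $\pm x_j$ be the Chern roots of $T_\C X$ for $X=\HP^n$, and set $y=t/(1-t)^2$. By the index theorem,
\[
(1-t)^d\sum_{a\geq0}t^a\ind\big(D_{\Sym^aT_\C X}\big)=\int_X\hat A(TX)\prod_j\frac1{1-y(\mathrm{e}^{x_j}+\mathrm{e}^{-x_j}-2)}.
\]
The right-hand side is a polynomial in $y$ of degree at most $n$. Up to sign, its coefficient of $y^n$ is the integral of the inverse total Pontrjagin class. This class is $(1+4h)(1+h)^{-2n-2}$, where $h$ generates $H^4(X,\mathbb{Z})$, and its integral is
\[
\pm\left(\binom{3n+1}n-4\binom{3n}{n-1}\right)=\pm\frac{1-n}n\binom{3n}{n-1}\neq0.
\]
So the left-hand side is not divisible by $t^{n+1}$, and $\ind(D_{\Sym^aT_\C X})\neq0$ for some $a\leq n$. This proves the claim, since $\Sym^aT_\C X$ is a parallel summand of $\Theta_a$.
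\end{proof}

\subsection{A twisted Dirac--Ramond operator}\label{SectionTwisted}

The twisted Clifford algebra bundle of \cite[Section~4.4]{Ludewig} is built from antiperiodic vector fields. Along the constant loops, its Lagrangian is spanned by $\mathcal{L}_{\mathbb{S}}=\bigoplus_{m\geq1}T_\C X\otimes\mathrm{e}^{\mathrm{i}(m-1/2)t}$. We couple the Dirac--Ramond operator to the corresponding Fock space, that is, we twist the Dirac operator of $X$ by
\[
\Sym(\mathcal{L})\otimes\Lambda(\mathcal{L}_{\mathbb{S}})=\bigoplus_{w\in\frac12\mathbb{N}_0}\Xi_w.
\]
Up to a normalizing factor, the series $\sum_w(-1)^{2w}q^w\ind(D_{\Xi_w})$ is the expansion of the elliptic genus of $X$ at the $\hat A$-cusp \cite[Chapter~6]{HBJ}.

\begin{Theorem}\label{ThmElliptic}
Let $\delta>0$, and suppose that $\scal\geq\delta\,d(d-1)K>0$ everywhere. Then
\[
\ker D_{\Xi_w}=0\qquad\text{for all}\quad w\leq\frac{\delta^2d}{250\log d}.
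\]
\end{Theorem}

\begin{proof}
Set $N=2w$. We may assume that $N\geq1$, and then $d>800$. The bundle $\Xi_w$ is a sum of bundles $\bigotimes_{j\geq1}E_j$ with $\sum_jja_j=N$, where $E_j=\Lambda^{a_j}T_\C X$ for odd $j$ and $E_j=\Sym^{a_j}T_\C X$ for even $j$. By Proposition~\ref{PropExt}, \eqref{EqTensor} and Lemmas~\ref{LemmaSectional} and~\ref{LemmaModes},
\[
\|\cR_{\Xi_w}(R)\|\leq\Big(\frac{16}3Nd+2d^{3/2}\sqrt{N\log d}\Big)K\leq\Big(\frac{16}{375\log d}+\frac2{\sqrt{125}}\Big)\delta d^2K.
\]
This is smaller than $\frac15\delta d^2K<\frac14\scal$, so the claim follows from \eqref{EqLichnerowicz}.
\end{proof}

The same estimates apply to tensors of arbitrary symmetry type.

\begin{Corollary}
Under the same hypothesis, the Dirac operator twisted by $(T_\C X)^{\otimes p}$ is invertible for all $p\leq\frac1{40}\delta^{4/3}d^{2/3}$.
\end{Corollary}

\begin{proof}
We may assume that $p\geq1$, so that $d^{1/3}>6$. The tensor power is a sum of Schur modules for Young diagrams with $p$ boxes. If we remove the first $\lfloor\sqrt p\rfloor$ rows of such a diagram, at most $\sqrt p$ columns remain. By the Littlewood--Richardson rule, each Schur module is therefore a summand of a product of at most $2\sqrt p$ symmetric and exterior powers, whose degrees $a_j$ add up to $p$. Then $\sum_j\sqrt{a_j}\leq\sqrt2\,p^{3/4}$. As in the previous proof, the curvature term has norm at most
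\[
\Big(\frac{16}3pd+2\sqrt2\,d^{3/2}p^{3/4}\Big)K\leq\Big(\frac1{45}+\frac{2\sqrt2}{40^{3/4}}\Big)\delta d^2K<0.21\,\delta d^2K<\frac14\scal.\qedhere
\]
\end{proof}

\end{document}
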